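\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}
\newtheorem{note}{Note}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\prb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\epsilon}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bst}{\boldsymbol{\theta}}
\newcommand{\bsth}{\hat{\boldsymbol{\theta}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ind}[1]{\mathsf{1}_{\{#1\}}}

\title{Fast Rates for Hybrid Estimators of High-Dimensional Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector $\bst\in\R^n$ is observed in standard Gaussian noise, and several estimators of it are to be combined using the same observation. Srinath and Venkataramanan showed that choosing between an empirical Bayes estimator and soft-thresholding costs $O(n^{-1/2})$ in normalized risk, if the tuning parameters are fixed and $\bst$ has a bounded fourth moment. We construct a hybrid estimator whose guarantees hold for every $\bst$. For the same two competitors its excess risk is exponentially small in $n$. Against the best parameters of both competitors, chosen in hindsight, it is $O((\log n\log\log n)^2/n)$.

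The construction applies to arbitrary entrywise estimators, which need not be continuous or bounded. We show that the minimax cost of combining $M$ of them, for $2\le M\le 2^n$, is of exact order $n^{-1}\ell\log^2(9\ell)\log M$, where $\ell=\log(en/\log M)$. Thus the squared iterated logarithm is necessary. For bounded deterministic $\bst$, we also obtain excess risk $O(\log^3 n\log\log n/n)$ over the best of all entrywise estimators.
\end{abstract}

\section{Introduction}

We study the estimation of a deterministic vector $\bst\in\R^n$ from
\begin{equation}
\by=\bst+\bw,\qquad \bw\sim\mathcal N(\mathbf 0,\mathbf I).
\end{equation}
An estimator $\bsth$ has loss $L(\bsth)=\norm{\bsth-\bst}^2$ and risk $R(\bst,\bsth)=\ex L(\bsth)$. A \emph{denoiser} is a Borel function $f:\R\to\R$. Applying it to each entry of $\by$ gives an estimator $f(\by)$, with loss $L(f)$ and risk $R(\bst,f)$.

Two common estimators for sparse $\bst$ are soft-thresholding, $\bsth_{ST}$, and the empirical Bayes (eBayes) estimator $\bsth_{EB}$ built from a Bernoulli-Gaussian prior. Neither is always the better one. Srinath and Venkataramanan \cite{SV} proposed to output the one with the smaller Stein's unbiased risk estimate (SURE). Their main result \cite[Theorem 5]{SV} compares this rule $\bsth$ with $L_{min}=\min\{L(\bsth_{EB}),L(\bsth_{ST})\}$. It states that for $t>0$,
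\begin{equation}\label{eq:SV}
\prb\Big(\frac{L(\bsth)-L_{min}}n\ge t+O(n^{-1/2})\Big)\le Ke^{-nk\min(t,t^2)},
\qquad
\frac{R(\bst,\bsth)}n\le\frac{\ex L_{min}}n+O(n^{-1/2}).
\end{equation}
It assumes that $\frac1n\sum_i\theta_i^4$ is bounded, that the threshold and the mixture weight are fixed, and that the prior is centered at zero.

There are two obstacles to a faster rate. First, a rule that must \emph{select} one competitor cannot in general do better than $n^{-1/2}$ \cite[Theorem 2.1]{RT}. Second, SURE contains a derivative. Two denoisers that differ by $a\sin(x/a)$ are very close when $a$ is small, yet the difference of their SUREs fluctuates on the scale $\sqrt n$. We therefore change the hybrid estimator in two ways: selection becomes a convex combination, and the derivative becomes a series of finite differences.

Our results are the following.
\begin{itemize}
\item Sec.~\ref{sec:hybrid} defines an estimate of $L(f)-L(g)$ and a hybrid estimator based on it. Theorem \ref{thm:S} bounds the error of this estimate uniformly over a family of denoisers. Theorem \ref{thm:H} deduces that the hybrid estimator nearly matches the best member of the family. Neither result needs a condition on $\bst$ or any smoothness of the denoisers.
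\item Corollary \ref{cor:F0} gives the remainder $O((\log n\log\log n)^2/n)$ against eBayes and soft-thresholding with all their parameters chosen in hindsight. For the two estimators in \eqref{eq:SV}, Theorem \ref{thm:pair} reduces the remainder to $Ke^{-nk}$ and removes the moment assumption. Corollary \ref{cor:comp} treats the best of all denoisers when $\bst$ is bounded.
\item Theorem \ref{thm:low} shows that Theorem \ref{thm:H} is optimal up to an absolute constant in the worst case over families of $M$ denoisers, for all $n$ and $2\le M\le2^n$.
\end{itemize}

\subsection{Related Work}

Bounds of order $n^{-1/2}$, up to logarithms, are known for SURE applied to soft-thresholding \cite{DJ} and to spike-and-slab posterior means \cite{ZB}. Bellec and Zhang \cite{BZ} combine general Lipschitz estimators, by selection and by $Q$-aggregation. Their worst-case normalized remainder is no smaller than $n^{-1/2}$. For \emph{affine} estimators the rate $(\log M)/n$ is attainable \cite{LB,DS,DRXZ,Bel}; see \cite{Peng} for recent developments. Theorem \ref{thm:low} shows that this rate is impossible for nonlinear denoisers.

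Rates close to $1/n$ are known when the $\theta_i$ are i.i.d.\ from a light-tailed prior and the benchmark is the Bayes rule \cite{JZ,GIKL,CW}. Ghosh et al.\ \cite{GIKL} also obtain fast rates for fixed $\bst$, against linear shrinkage rules with side information. For fixed bounded $\bst$ and the best denoiser, the benchmark we know of is a bound $O(n^{-1/2}\log^{5/2}n)$ on the difference of \emph{root} mean squared errors \cite{JZ,IK}. Note \ref{note:comp} compares it with our result. Chen and Wu \cite{CW} bound the regret between two sub-Gaussian priors by $\varepsilon^2\log\frac1\varepsilon(\log\log\frac1\varepsilon)^2$, where $\varepsilon$ is the Hellinger distance between the marginals. Their bound, stated to be optimal up to iterated logarithms, has the same logarithmic factor as our minimax rate.

Several ingredients come from earlier work. Chen et al.\ \cite{ASSURE} smooth Stein's identity with a sinc kernel to evaluate discontinuous selection rules with very small bias. We use the same principle, but need a kernel whose variance is controlled by $\ex\norm{f(\by)-g(\by)}^2$ for every $\bst$. Ours is a damped form of the Riesz--Boas differentiation formula \cite[Ch.~11]{Boas}. Our weights are a version of $Q$-aggregation \cite{Rig,DRXZ} that uses only pairwise comparisons, in the spirit of \cite{Birge}. Lemma \ref{lem:max} is an offset symmetrization as in \cite{LRS}. The lower bound uses Assouad's method on priors, as does \cite{PW}. Its construction was suggested by the logarithmic Markov--Bernstein constant of the weight $e^{-|x|}$ \cite{NT}.

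\emph{Notation}: We write $[x]_B=\max(-B,\min(x,B))$ and $x_+=\max(x,0)$. The variable $Z$ is standard normal, with density $\phi$ and distribution function $\Phi$. For a prior $G$ on $\R$, $p_G=G*\phi$ is the marginal density and $f_G(x)=x+p_G'(x)/p_G(x)$ is the posterior mean. The point mass at $a$ is $\delta_a$. The letters $C,c$ denote positive absolute constants that may change from line to line.

\section{Empirical Bayes Estimator and Families of Denoisers}

Soft-thresholding is the denoiser $s_\lambda(x)=\operatorname{sign}(x)(|x|-\lambda)_+$. The posterior mean for the prior $(1-\e)\delta_0+\e\,\mathcal N(\mu,\xi^2)$ is
\begin{equation}
f_{\e,\mu,\xi}(x)=\frac{\mu+\frac{\xi^2}{1+\xi^2}(x-\mu)}
{1+\frac{1-\e}{\e}\sqrt{1+\xi^2}\,\exp\big(-\frac{x^2}2+\frac{(x-\mu)^2}{2(1+\xi^2)}\big)}.
\end{equation}
The two estimators in \eqref{eq:SV} are
\begin{equation}\label{eq:pair}
\bsth_{EB}=f_{\e,0,\hat\xi}(\by),\quad \hat\xi^2=\frac1\e\Big(\frac{\norm\by^2}n-1\Big)_+,
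\qquad\text{and}\qquad \bsth_{ST}=s_\lambda(\by).
\end{equation}
We handle estimated parameters by proving bounds that are uniform over the family
\[
\F_0=\{s_\lambda:\lambda\ge0\}\cup\{f_{\e,\mu,\xi}:\e\in(0,1],\ \mu\in\R,\ \xi\ge0\}.
\]

In general, a \emph{family} $\F$ is a set of at least two denoisers. For measurability, we require a countable subfamily such that each member of $\F$ is a pointwise limit of a sequence from it. The \emph{dimension} $d$ of $\F$ is the larger of $1$ and the VC dimension of the sets
\[
\{(x,t)\in\R^2:f(x)-g(x)>t\},\qquad f,g\in\F .
\]

\begin{fact}\label{fact:omin}
The ordered real field expanded by $\exp$ and $\Phi$ is o-minimal \cite{Wilkie}. A family of sets defined in an o-minimal structure by one first-order formula with finitely many real parameters has finite VC dimension \cite{Lask}.
\end{fact}

Hence the dimension of $\F_0$ is an absolute constant. This stays true if we add hard-thresholding, or the Bernoulli-Laplace posterior means that \cite{SV} suggests for future study.

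\section{Risk Estimates and the Hybrid Estimator}\label{sec:hybrid}

For denoisers $f,g$ with difference $u=f-g$,
\begin{equation}\label{eq:diff}
L(f)-L(g)=\norm{\by-f(\by)}^2-\norm{\by-g(\by)}^2+2\sum_i w_iu(y_i).
\end{equation}
SURE replaces the unobserved $w_iu(y_i)$ by $u'(y_i)$. To define our replacement, fix a parameter $\ell\ge1$ and put
\[
b=3\sqrt\ell,\qquad \Omega=3b\log b,\qquad h=\frac{\pi}{2\Omega},\qquad
\psi(t)=\frac{\int_\R\cos(tx)e^{-\cosh x}\,dx}{\int_\R e^{-\cosh x}\,dx}.
\]
For a bounded function $v$, with $j$ running over all odd integers, let
\begin{equation}\label{eq:T}
Tv(x)=\sum_{j}\alpha_j\,v(x+jh),\qquad \alpha_j=\frac{2\sin(j\pi/2)}{\pi hj^2}\,\psi(bjh).
\end{equation}
Without the factor $\psi$, this series would differentiate exactly all frequencies up to $\Omega$. That factor confines it to shifts of order $1/b$, over which $\phi$ changes by only a constant factor on $[-b,b]$. Our estimate of \eqref{eq:diff} is
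\begin{equation}
\hat D(f,g)=\norm{\by-f(\by)}^2-\norm{\by-g(\by)}^2+2\sum_i\big(T[f-g]_{8b}\big)(y_i).
\end{equation}
It satisfies $\hat D(g,f)=-\hat D(f,g)$.

Let $f_1,\dots,f_J\in\F$ be a finite list, which may depend measurably on $\by$. Any estimated parameters are held fixed when $T$ is applied. Write $\bv_j=f_j(\by)$. For a probability vector $p$, let $\bv_p=\sum_jp_j\bv_j$ and
\begin{equation}
Q_m(p)=\sum_jp_j\Big[\hat D(f_j,f_m)+\tfrac12\norm{\bv_j-\bv_m}^2\Big]-\sum_jp_j\norm{\bv_j-\bv_p}^2 .
\end{equation}
The last sum equals $\sum_jp_j\norm{\bv_j}^2-\norm{\bv_p}^2$, so $Q_m$ is convex. The same sum equals $\frac12\sum_{j,m}p_jp_m\norm{\bv_j-\bv_m}^2$, so antisymmetry gives $\sum_mp_mQ_m(p)=0$. By the minimax theorem,
\[
\min_p\max_mQ_m(p)=\max_q\min_p\sum_mq_mQ_m(p)\le0 .
\]
Let $\gamma$ be the probability vector of least Euclidean norm with $Q_m(\gamma)\le0$ for all $m$. The \emph{hybrid estimator} is
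\begin{equation}
\bsth_H=\sum_j\gamma_jf_j(\by).
\end{equation}
For two competitors with $\bv_1\ne\bv_2$, solving the two constraints shows that $\gamma_1$ is the point of $[0,1]$ nearest to
\[
\frac12-\frac{\hat D(f_1,f_2)}{\norm{\bv_1-\bv_2}^2}.
\]
So the zero--one weight of \cite{SV} becomes a ramp.

To compete with an infinite family that contains the identity, we use its \emph{full list}. Start with the identity and go through the countable subfamily. Keep $f$ if $\norm{f(\by)-\by}\le4\sqrt n$ and $f(\by)$ is more than $n^{-1/2}$ away from all outputs kept so far. Only finitely many denoisers are kept. We make no claim about the cost of computing this list.

\section{Main Results}

For a family $\F$ of dimension $d$ and a parameter $\ell\ge1$, define
\begin{equation}
\rho(\ell)=\ell\log^2(9\ell),\qquad \Gamma=\min\{\log|\F|,\ d\ell\}+ne^{-\ell}.
\end{equation}
Note that $\Omega^2=\frac{81}4\rho(\ell)$.

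\subsection{Concentration Result for the Risk Estimates}

Let
\begin{equation}
S=\sup_{f,g\in\F}\Big\{\big|\hat D(f,g)-L(f)+L(g)\big|-\tfrac14\norm{f(\by)-g(\by)}^2\Big\}\ \ge0 .
\end{equation}

\begin{thm}\label{thm:S}
There is an absolute constant $K_0$ such that for all $n$, $\F$, $\ell\ge1$ and $\bst\in\R^n$,
\[
\ex\exp\Big(\frac{S}{K_0\,\rho(\ell)}\Big)\le e^{\Gamma}.
\]
\end{thm}
\begin{proof} See Sec.~\ref{sec:pfS}. \end{proof}

\subsection{Concentration and Risk Bounds for the Hybrid Estimator}

\begin{thm}\label{thm:H}
Form $\bsth_H$ from any list in $\F$, and let $L_{min}=\min_jL(f_j)$. There is an absolute constant $K$ such that for all $\bst\in\R^n$ and $t>0$,
\begin{equation}\label{eq:main}
\prb\big(L(\bsth_H)\ge L_{min}+K\rho(\ell)(\Gamma+t)\big)\le e^{-t},
\qquad
R(\bst,\bsth_H)\le\ex L_{min}+K\rho(\ell)\,\Gamma .
\end{equation}
If $\F$ contains the identity and the full list is used, \eqref{eq:main} holds with $\inf_{f\in\F}L(f)$ in place of $L_{min}$.

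In particular, for any $M$ denoisers with $2\le M\le2^n$, the choice $\ell=\log(en/\log M)$ gives
\begin{equation}\label{eq:finite}
R(\bst,\bsth_H)\le\min_{j\le M}R(\bst,f_j)+2K\rho(\ell)\log M .
\end{equation}
\end{thm}

\begin{proof}
We have $L(\bsth_H)=\sum_j\gamma_jL(f_j)-\sum_j\gamma_j\norm{\bv_j-\bv_\gamma}^2$. For $j\neq m$, bound $L(f_j)-L(f_m)$ by $\hat D(f_j,f_m)+\frac14\norm{\bv_j-\bv_m}^2+S$. Since $Q_m(\gamma)\le0$, every $m$ satisfies
\begin{equation}\label{eq:det}
L(\bsth_H)-L(f_m)\le\sum_{j\ne m}\gamma_j\Big(S-\tfrac14\norm{\bv_j-\bv_m}^2\Big)\le S .
\end{equation}
Theorem \ref{thm:S}, with the inequalities of Markov and Jensen, now gives \eqref{eq:main}. For \eqref{eq:finite}, note that $\Gamma\le2\log M$.

Next consider the full list, and let $f$ be in the countable subfamily. If $\norm{f(\by)-\by}\le4\sqrt n$, some listed $f_j$ has
\[
L(f_j)-L(f)=\langle \bv_j-f(\by),\,\bv_j+f(\by)-2\bst\rangle\le8+2\norm\bw/\sqrt n .
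\]
Otherwise the identity, whose loss is $\norm\bw^2$, is at least as good as $f$ whenever $\norm\bw\le2\sqrt n$. Therefore
\[
L_{min}\le\inf_{f\in\F}L(f)+12+\zeta,\qquad \zeta=\norm\bw^2\,\ind{\norm\bw^2>4n}.
\]
Here $\ex e^{\zeta/8}\le1+e^{-n/2}\,\ex e^{\norm\bw^2/4}\le2$, and $e^{12/18}\le2\le e^\Gamma$. By convexity of the exponential,
$\ex\exp\big(\frac{S+12+\zeta}{K_0\rho(\ell)+26}\big)\le e^\Gamma$, and we conclude as before.
\end{proof}

The family $\F_0$ contains the identity $s_0$. Fact \ref{fact:omin} and Theorem \ref{thm:H} give the following.

\begin{cor}\label{cor:F0}
Use the full list of $\F_0$ and $\ell=\log(en)$. For all $n\ge3$ and $\bst\in\R^n$,
\[
\frac{R(\bst,\bsth_H)}n\le\frac1n\,\ex\inf_{f\in\F_0}L(f)+\frac{C(\log n\log\log n)^2}{n}.
\]
\end{cor}

The infimum is inside the expectation. The bound therefore holds against every way of choosing $\lambda,\e,\mu,\xi$ from the data. This includes the SURE-tuned estimators used in the simulations of \cite{SV}, which \eqref{eq:SV} does not cover. For the two estimators that \eqref{eq:SV} does cover, much more is true.

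\begin{thm}\label{thm:pair}
Fix $\e\in(0,1]$ and $\lambda>0$, and form $\bsth_H$ from the two estimators in \eqref{eq:pair}. There is $\ell_0(\e,\lambda)$ such that for every fixed $\ell\ge\ell_0$ and all $n$, $\bst\in\R^n$ and $t\ge0$,
\[
\prb\Big(\frac{L(\bsth_H)-L_{min}}n>t\Big)\le Ke^{-nk(1+t)},
\qquad
\frac{R(\bst,\bsth_H)}n\le\frac{\ex L_{min}}n+Ke^{-nk}.
\]
The constants $K,k>0$ depend only on $\e,\lambda,\ell$.
\end{thm}
\begin{proof} See Sec.~\ref{sec:pfpair}. \end{proof}

Taking $t=0$ shows that, outside an exponentially rare event, the hybrid estimator is at least as good as both competitors. The reason is that their squared distance is at least of order $n$, so the negative term in \eqref{eq:det} outweighs $S$.

When $\bst$ is bounded, the family need not be specified in advance.

\begin{cor}\label{cor:comp}
For $B>0$ and $n\ge n_0(B)$, there is a finite list whose hybrid estimator satisfies, for all $\bst\in[-B,B]^n$,
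\[
\frac{R(\bst,\bsth_H)}n\le\inf_f\frac{R(\bst,f)}n+\frac{C\log^3n\,\log\log n}{n},
\]
where the infimum is over all denoisers.
\end{cor}
\begin{proof} See Sec.~\ref{sec:pfcomp}. \end{proof}

\begin{note}\label{note:comp}
When the best normalized risk is of order one, the root-risk bounds of \cite{JZ,IK} give a remainder of order $n^{-1/2}\log^{5/2}n$ here. Corollary \ref{cor:comp} has the optimal power of $n$, since no estimator achieves a remainder below order $(\log n/\log\log n)^2/n$ \cite{PW}.
\end{note}

\subsection{Lower Bounds}

\begin{thm}\label{thm:low}
(a) Let $2\le M\le2^n$ and $\ell=\log(en/\log M)$. There are denoisers $f_1,\dots,f_M$ of at most linear growth such that every estimator $\bsth$ satisfies
\[
\sup_{\bst\in\R^n}\Big[R(\bst,\bsth)-\min_jR(\bst,f_j)\Big]\ge c\,\rho(\ell)\log M .
\]
(b) For all large $n$, there are two members of $\F_0$ for which this supremum is at least $c\log n$ for every $\bsth$.
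\end{thm}
\begin{proof} See Sec.~\ref{sec:pflow}. \end{proof}

\begin{note}
Part (a) matches \eqref{eq:finite}. For example, the worst-case normalized cost of combining two denoisers is of exact order $\log n\,(\log\log n)^2/n$. For the particular family $\F_0$, part (b) and Corollary \ref{cor:F0} differ by a factor $\log n\,(\log\log n)^2$. We do not close that gap.
\end{note}

\section{Proofs}

\subsection{Mathematical Preliminaries}

\begin{fact}[{\cite[Corollary 3]{Haussler}}]\label{fact:H}
Let $\mathcal V$ be a class of functions with values in an interval of length $B$, such that the sets $\{(x,t):v(x)>t\}$ have VC dimension at most $d$. For every probability measure $P$ and $\eta\in(0,1]$, the class contains an $\eta B$-net in $L_1(P)$ of size at most $e(d+1)(2e/\eta)^d$.
\end{fact}

Clipping does not increase this VC dimension, so the fact applies to clipped differences of members of $\F$.

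\begin{lemma}\label{lem:T}
Let $Y=\vartheta+Z$ with $\vartheta\in\R$, and let $v$ be Borel with $|v|\le8b$. Then
\begin{align}
\sum_j|\alpha_j|\,e^{b|j|h}&\le C\Omega,\label{eq:Ta}\\
\big|\ex[Zv(Y)-Tv(Y)]\big|&\le Cb^4e^{-b^2/4},\label{eq:Tb}\\
\ex\big[(Tv(Y))^2\big]&\le C\Omega^2\big(\ex[v(Y)^2]+b^2e^{-b^2/2}\big).\label{eq:Tc}
\end{align}
\end{lemma}
\begin{proof} See Appendix \ref{app:T}. \end{proof}

\begin{lemma}\label{lem:max}
Let $V_i^v:\R\to[-\frac15,\frac15]$ be Borel, for $i\le n$ and $v$ in a countable set $\mathcal V$. Suppose that
$\sum_i\ex[V_i^v(y_i)+4V_i^v(y_i)^2]\le A$ for all $v$. Suppose also that for all $\mathbf x,\mathbf x'\in\R^n$, the set $\mathcal V$ contains an $r$-net of size at most $N$ for the pseudo-distance
\[
\sum_i\Big(|V_i^v-V_i^{\tilde v}|(x_i)+|V_i^v-V_i^{\tilde v}|(x_i')\Big).
\]
Then $\ex\sup_v\exp\big(\sum_iV_i^v(y_i)\big)\le Ne^{A+3r}$.
\end{lemma}

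\begin{proof}
For $|V|\le\frac15$, the number $U=V+2V^2$ satisfies $U^2\le2V^2$. Hence $V\le U-U^2$ and $U+U^2\le V+4V^2$. Let $\by'$ be an independent copy of $\by$, and define $U_i,U_i'$ in this way from $V_i^v(y_i),V_i^v(y_i')$. Then
\[
\sum_iV_i^v(y_i)\le A+\ex\Big[\sum_i\big(U_i-U_i'-U_i^2-U_i'^2\big)\,\Big|\,\by\Big].
\]
Apply Jensen's inequality, and exchange $y_i$ with $y_i'$ according to independent uniform signs $\sigma_i$. The expectation in the lemma is at most
\[
e^A\,\ex\sup_v\exp\sum_i\big(\sigma_i(U_i-U_i')-U_i^2-U_i'^2\big).
\]
Condition on $\by,\by'$. The maps $V\mapsto\pm U-U^2$ are $3$-Lipschitz, so restricting $v$ to the net costs a factor $e^{3r}$. Each point of the net contributes at most $1$ in expectation over the signs, because $\cosh(U-U')\le e^{U^2+U'^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:S}}\label{sec:pfS}

By \eqref{eq:Ta} and dominated convergence, we may take $\F$ countable. Write $u=f-g$, $v=[u]_{8b}$ and $\bar w_i=[w_i]_b$. By \eqref{eq:diff} and antisymmetry,
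\[
S=\sup_{f,g}\sum_i\Big(2w_iu(y_i)-2Tv(y_i)-\tfrac14u(y_i)^2\Big).
\]
At each $y_i$ we have
\[
2w_iu-\tfrac14u^2\le8(w_i-\bar w_i)^2+2\bar w_iu-\tfrac18u^2\le8(w_i-\bar w_i)^2+2\bar w_iv-\tfrac18v^2 .
\]
The second step holds because the concave function $u\mapsto2\bar w_iu-u^2/8$ peaks at $8\bar w_i\in[-8b,8b]$. Let $\kappa=1/(C_1\Omega^2)$, with $C_1$ a large absolute constant. Then
\begin{equation}\label{eq:split}
\kappa S\le8\kappa\sum_i(w_i-\bar w_i)^2+\sup_v\sum_iV_i^v(y_i),
\end{equation}
where $V_i^v(x)=\kappa\big(2[x-\theta_i]_b\,v(x)-2Tv(x)-\frac18v(x)^2\big)$.

We check the conditions of Lemma \ref{lem:max}. Since $b\le\Omega$, \eqref{eq:Ta} gives $|V_i^v|\le C\kappa\Omega^2\le\frac15$. From \eqref{eq:Tb}, \eqref{eq:Tc} and $\ex|w_i-\bar w_i|\le e^{-b^2/2}$,
\begin{align*}
\ex V_i^v(y_i)&\le\kappa\Big(-\tfrac18\ex[v(y_i)^2]+Cb^4e^{-b^2/4}\Big),\\
\ex\big[V_i^v(y_i)^2\big]&\le C\kappa^2\Omega^2\Big(\ex[v(y_i)^2]+b^2e^{-b^2/2}\Big).
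\end{align*}
For large $C_1$, the coefficient of $\ex[v(y_i)^2]$ in the resulting bound on $\ex[V_i^v+4(V_i^v)^2]$ is negative. The remaining terms are at most $C\kappa b^4e^{-b^2/4}\le e^{-b^2/9}=e^{-\ell}$. So we can take $A=ne^{-\ell}$.

If $\F$ is finite, we can take $N=|\F|^2$ and $r=0$. In general,
\[
|V_i^v-V_i^{\tilde v}|(x)\le\kappa\Big(4b\,|v-\tilde v|(x)+2\sum_j|\alpha_j|\,|v-\tilde v|(x+jh)\Big).
\]
Thus the pseudo-distance is at most the integral of $|v-\tilde v|$ against a measure of mass at most $C\kappa\Omega n$. Fact \ref{fact:H} with $\eta=e^{-\ell}$ gives $\log N\le Cd\ell$ and $r\le C\kappa\Omega b\,ne^{-\ell}\le Cne^{-\ell}$. Using the better of the two choices,
\[
\ex\exp\Big(\sup_v\sum_iV_i^v(y_i)\Big)\le e^{C\Gamma}.
\]

For the first term of \eqref{eq:split}, we have $8\kappa\le\frac14$ and
\[
\ex e^{(w_i-\bar w_i)^2/4}\le1+2\int_0^\infty e^{x^2/4}\phi(b+x)\,dx\le1+\sqrt2\,e^{-b^2/2}\le\exp(2e^{-\ell}).
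\]
The Cauchy--Schwarz inequality yields $\ex e^{\kappa S/2}\le e^{C_2\Gamma}$ for an absolute $C_2\ge1$. By Jensen's inequality, $\ex e^{\kappa S/(2C_2)}\le e^\Gamma$. \qed

\subsection{Proof of Theorem \ref{thm:pair}}\label{sec:pfpair}

Take $\F=\F_0$ and let $u_\xi=f_{\e,0,\xi}-s_\lambda$. We show that $\norm{u_{\hat\xi}(\by)}^2$ is at least of order $n$, uniformly in $\bst$, and then use \eqref{eq:det}.

\medskip\noindent\textbf{Separation in one coordinate}: We claim that
\[
c_0:=\inf\Big\{\ex\big([u_\xi(\vartheta+Z)]_1^2\big):\ \xi\ge0,\ \vartheta^2\le8(1+\xi^2)\Big\}>0 .
\]
Suppose not. Then there is an admissible sequence $(\xi_m,\vartheta_m)$, convergent in $[0,\infty]\times[-\infty,\infty]$, such that $u_{\xi_m}(\vartheta_m+z)\to0$ for almost every $z$.

If $\vartheta_m$ stays bounded, note that $f_{\e,0,\xi_m}$ converges locally uniformly to a smooth function: some $f_{\e,0,\xi}$, zero, or the identity. This limit would equal $s_\lambda$, which is not differentiable.

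Otherwise we may assume $\vartheta_m\to+\infty$, since $u_\xi$ is odd. Put
\[
a_m=\frac{\xi_m^2}{1+\xi_m^2},\qquad q_m(x)=\frac{1-\e}\e\sqrt{1+\xi_m^2}\;e^{-a_mx^2/2}.
\]
For $x>\lambda$,
\[
u_{\xi_m}(x)=\lambda-(1-a_m)x-a_mx\,\frac{q_m(x)}{1+q_m(x)}.
\]
Since $1-a_m\le8/\vartheta_m^2$, it follows that $\vartheta_mq_m(\vartheta_m+z)\to\lambda>0$ for almost every $z$. This cannot hold at both $z$ and $z+1$, because $q_m(x+1)=q_m(x)e^{-a_m(x+1/2)}$. The claim follows.

\medskip\noindent\textbf{Separation of the estimators}: Let $\Xi=\{\xi\ge0:1+\xi^2\ge\norm\bst^2/(4n)\}$. At least half of the indices satisfy $\theta_i^2\le2\norm\bst^2/n$. Hence $\sum_i\ex([u_\xi(y_i)]_1^2)\ge c_0n/2$ for every $\xi\in\Xi$.

Apply Lemma \ref{lem:max} to $V_i^\xi=-\frac18[u_\xi]_1^2$, over a countable dense subset of $\Xi$. We can take $A=-c_0n/32$. Fact \ref{fact:H} with $\eta=1/n$ allows $r=1$ and $N\le(Cn)^d$. By Markov's inequality and continuity in $\xi$,
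\begin{equation}\label{eq:sep}
\prb\Big(\inf_{\xi\in\Xi}\norm{u_\xi(\by)}^2\le c_0n/8\Big)\le(Cn)^de^{-c_0n/64}.
\end{equation}

Next, $1+\hat\xi^2\ge\max(1,\norm\by^2/n)$. So $\hat\xi\notin\Xi$ requires both $\norm\bst>2\sqrt n$ and $\norm\by<\norm\bst/2$. These force $\langle\bw,\bst\rangle/\norm\bst<-\sqrt n$. Thus $\prb(\hat\xi\notin\Xi)\le e^{-n/2}$.

\medskip\noindent\textbf{Conclusion}: Choose $\ell_0$ so that $e^{-\ell}\le c_0/(64K_0\rho(\ell))$ for all $\ell\ge\ell_0$. For $t\ge c_0/32$, Theorem \ref{thm:S} gives
\begin{equation}\label{eq:Stail}
\prb(S\ge nt)\le\exp\Big(d\ell-\frac{nt}{2K_0\rho(\ell)}\Big).
\end{equation}
By \eqref{eq:det},
\[
L(\bsth_H)-L_{min}\le\Big(S-\tfrac14\norm{u_{\hat\xi}(\by)}^2\Big)_+ .
\]
For $t\ge c_0/32$, the tail bound in the theorem follows from \eqref{eq:Stail}. For smaller $t$, the right side vanishes unless $S>c_0n/32$, or $\hat\xi\notin\Xi$, or the event in \eqref{eq:sep} occurs. Each of these has probability at most $Ke^{-nk}$. Integrating the tail bound over $t$ gives the risk bound. \qed

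\subsection{Proof of Corollary \ref{cor:comp}}\label{sec:pfcomp}

Let $G$ be the empirical distribution of the entries of $\bst$. Then $R(\bst,f)/n$ is the Bayes risk of $f$ under $G$, so
\begin{equation}\label{eq:fund}
R(\bst,f)-R(\bst,f_G)=n\int(f-f_G)^2p_G .
\end{equation}
We approximate $f_G$ by the usual device of matching moments \cite{GV}. For any prior $G$ on $[-B,B]$ we have $f_G=A_G'/A_G$ and $|f_G|\le B$, where
\[
A_G(x)=\int e^{xt-t^2/2}\,dG(t)=\sum_{j\ge0}a_j(G)\frac{(Bx)^j}{j!},\qquad |a_j(G)|\le1 .
\]
Let $m=\lceil3\log n/\log\log n\rceil$. Group the priors by the integers $\lfloor na_j(G)\rfloor$, $0\le j\le m$, and put one posterior mean from each group on the list. Its size $M$ satisfies $\log M\le C\log^2n/\log\log n$.

Let $x_n=B+2\sqrt{\log n}$, so that $(Bx_n)^m/m!\le n^{-3/2+o(1)}$. If $G,\tilde G$ are in the same group and $|x|\le x_n$, then for large $n$,
\[
|A_G-A_{\tilde G}|(x)+|A_G'-A_{\tilde G}'|(x)\le(1+B)e^{Bx_n}\Big(\frac1n+\frac{2(Bx_n)^m}{m!}\Big)=n^{-1+o(1)} .
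\]
Also $A_G(x)\ge e^{-Bx_n-B^2/2}=n^{-o(1)}$. Hence $|f_G-f_{\tilde G}|\le n^{-1+o(1)}$ on $[-x_n,x_n]$. The density $p_G$ has mass at most $2n^{-2}$ outside this interval. So some listed denoiser makes \eqref{eq:fund} at most $1$, for $n\ge n_0(B)$. Apply Theorem \ref{thm:H} with $\ell=\log(en)$. \qed

\subsection{Proof of Theorem \ref{thm:low}}\label{sec:pflow}

Let $G_0,G_1$ be priors with finite second moments whose posterior means have at most linear growth. Denote their marginals by $p_0,p_1$. For an integer $\nu\ge1$ and $\Delta>0$, call the pair \emph{$(\nu,\Delta)$-hard} if
\[
\chi^2(p_1\|p_0):=\int\frac{(p_1-p_0)^2}{p_0}\le\frac1{9\nu},
\]
and there is a function $g$ with
\[
0\le g\le(f_{G_1}-f_{G_0})^2,\qquad \nu\int gp_0=\Delta,\qquad \sup g\le\Delta .
\]

\begin{lemma}\label{lem:red}
Suppose that a $(\nu,\Delta)$-hard pair exists and that $m\nu\le n$. Then there are $2^m$ denoisers of at most linear growth for which the supremum in Theorem \ref{thm:low} is at least $m\Delta/9$, for every estimator. If $m=1$ and $\nu=n$, one can use $f_{G_0}$ and $f_{G_1}$.
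\end{lemma}

\begin{proof}
First consider $\nu$ observations with law $P_\sigma=p_\sigma^{\otimes\nu}$, $\sigma\in\{0,1\}$. Under $P_0$, the sum $Y=\sum_{i\le\nu}g(y_i)$ has mean $\Delta$ and second moment at most $2\Delta^2$. Also $\chi^2(P_1\|P_0)\le e^{1/9}-1<\frac18$. By Cauchy--Schwarz,
\[
\int Y\min(P_0,P_1)\ge\Delta-\sqrt{2\Delta^2/8}=\Delta/2 .
\]
Hence every estimator, even a randomized one, satisfies
\begin{equation}\label{eq:two}
\frac12\sum_{\sigma=0}^1\ex_{P_\sigma}\norm{\bsth-f_{G_\sigma}(\by)}^2\ge\frac14\int Y\min(P_0,P_1)\ge\frac\Delta8 .
\end{equation}
When the $\theta_i$ are i.i.d.\ from $G_\sigma$, the expectation on the left is the prior average of $R(\bst,\bsth)-R(\bst,f_{G_\sigma})$. This proves the last assertion.

In general, split the coordinates into blocks $1,\dots,m$ of size $\nu$ and a leftover block $0$. Fix $D>0$. For $\sigma\in\{0,1\}^m$, with $\sigma_0=0$, let $\Pi_\sigma$ be the prior with independent entries and $\theta_i-jD\sim G_{\sigma_j}$ in block $j$. Its posterior mean $\bsth^\sigma$ has entries $jD+f_{G_{\sigma_j}}(y_i-jD)$. Apply \eqref{eq:two} to each block, treating the other blocks as randomization. This gives
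\[
2^{-m}\sum_\sigma\ex_{\Pi_\sigma}\norm{\bsth-\bsth^\sigma}^2\ge m\Delta/8 .
\]

Define the denoiser $F_\sigma(x)=jD+f_{G_{\sigma_j}}(x-jD)$, where now $j\in\{0,\dots,m\}$ minimizes $|x-jD|$. For $i$ in block $j$, we have $F_\sigma(y_i)=\hat\theta_i^\sigma$ unless $|y_i-jD|\ge D/2$. In all cases, both differ from $y_i$ by at most a multiple of $1+|y_i-jD|$, and the multiple does not depend on $D$. By dominated convergence, $\ex_{\Pi_\sigma}\norm{F_\sigma(\by)-\bsth^\sigma}^2\to0$ as $D\to\infty$. Finally,
\[
\ex_{\Pi_\sigma}\big[R(\bst,\bsth)-R(\bst,F_\sigma)\big]=\ex_{\Pi_\sigma}\norm{\bsth-\bsth^\sigma}^2-\ex_{\Pi_\sigma}\norm{F_\sigma(\by)-\bsth^\sigma}^2 .
\]
Average over $\sigma$ and take $D$ large. The choice of $D$ does not depend on $\bsth$.
\end{proof}

\begin{lemma}\label{lem:hard}
For every $\nu\ge1$ there is a $(\nu,\Delta)$-hard pair with $\Delta\ge c\,\rho(\log(e\nu))$.
\end{lemma}
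\begin{proof} See Appendix \ref{app:hard}. \end{proof}

For part (a), use the two lemmas with $m=\lfloor\log_2M\rfloor$ and $\nu=\lfloor n/m\rfloor$. Then $m\ge c\log M$ and $\log(e\nu)\ge\max(1,\ell/3)$, so $m\Delta\ge c\,\rho(\ell)\log M$. If $2^m<M$, add constant denoisers to the list; this cannot decrease the supremum.

For part (b), take $G_0=\delta_0$ and $G_1=(1-\e)\delta_0+\e\delta_\mu$, where $\mu^2=\frac18\log n$ and $\e=e^{-\mu^2/2}/(3\sqrt n)$. Both posterior means lie in $\F_0$, and $\chi^2(p_1\|p_0)=\e^2(e^{\mu^2}-1)\le1/(9n)$. Put $q(x)=\e e^{\mu x-\mu^2/2}$. For large $n$ we have $q\le n^{-1/4}$ on $I=[2\mu,2\mu+1]$, so
\[
f_{G_1}=\frac{\mu q}{1-\e+q}\ge\frac{\mu q}2\quad\text{on } I .
\]
Take $g=\frac14\mu^2q^2\,\mathsf 1_I$. Since $q(x)^2\phi(x)=\phi(x-2\mu)/(9n)$,
\[
\Delta=\frac{\mu^2}{36}\,\prb(0\le Z\le1)\ge c\log n .
\]
Moreover $\sup g\le\mu^2n^{-1/2}\le\Delta$ for large $n$. Apply Lemma \ref{lem:red} with $m=1$ and $\nu=n$. \qed

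\appendix

\section{Proof of Lemma \ref{lem:T}}\label{app:T}

Let $X$ be independent of $Z$, with density proportional to $e^{-\cosh x}$, so that $\psi(t)=\ex e^{itX}$.

\medskip\noindent\textbf{Coefficients}: We have $|e^{-\cosh(x+iz)}|=e^{-\cosh x\cos z}$, and $\cos z\ge\cos1>0$ for $|z|\le1$. Moving the contour to $z=\operatorname{sign}t$ gives $|\psi(t)|\le Ce^{-|t|}$. Since $\sum_jj^{-2}<\infty$ and $1/h=2\Omega/\pi$, this proves \eqref{eq:Ta}.

\medskip\noindent\textbf{Bias}: Because $\alpha_{-j}=-\alpha_j$,
\[
\ex[Zv(Y)-Tv(Y)]=\int v(\vartheta+x)\,(T\phi-\phi')(x)\,dx .
\]
So it suffices to show $\int|T\phi-\phi'|\le Cb^3e^{-b^2/4}$.

The triangle wave $\tau(x)=\arcsin(\sin x)$ has the Fourier series $\frac4\pi\sum_{j>0\text{ odd}}j^{-2}\sin(j\pi/2)\sin(jx)$. Since $X$ is symmetric, for real $\omega$ we get
\[
\sum_j\alpha_je^{i\omega jh}=\frac ih\,\ex\,\tau\big(h(\omega+bX)\big).
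\]
Put $W=Z+bX$. Using $\phi(x)=(2\pi)^{-1/2}\,\ex e^{iZx}$ and $\ex X=0$,
\[
(T\phi-\phi')(x)=\frac{i}{\sqrt{2\pi}}\,\ex\Big[\Big(\frac{\tau(hW)}h-W\Big)e^{iZx}\Big].
\]
The inner difference vanishes when $|W|\le\Omega$, and is at most $2|W|$ in absolute value otherwise. Since $b\ge3$ and $\cosh(2\log b)\ge b^2/2$,
\[
\prb(|W|>\Omega)\le\prb(|Z|>b)+\prb(|X|>2\log b)\le Ce^{-b^2/2}.
\]
As $\ex W^2\le Cb^2$, Cauchy--Schwarz gives $\sup|T\phi-\phi'|\le Cbe^{-b^2/4}$. Also $\int e^{|x|}|T\phi-\phi'|\le C\Omega$ by \eqref{eq:Ta}. Splitting the integral at $|x|=b^2$,
\[
\int|T\phi-\phi'|\le Cb^3e^{-b^2/4}+C\Omega e^{-b^2}\le Cb^3e^{-b^2/4}.
\]

\medskip\noindent\textbf{Second moment}: For $|x|\le b$ we have $\phi(x-t)\le e^{b|t|}\phi(x)$. Chernoff's bound gives $\prb(|Z+t|>b)\le2e^{b|t|-b^2/2}$. Together,
\[
\ex[v(Y+t)^2]\le e^{b|t|}\big(\ex[v(Y)^2]+128\,b^2e^{-b^2/2}\big).
\]
Now use $(Tv(Y))^2\le\big(\sum_j|\alpha_j|\big)\sum_j|\alpha_j|\,v(Y+jh)^2$ and \eqref{eq:Ta} to obtain \eqref{eq:Tc}. \qed

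\section{Proof of Lemma \ref{lem:hard}}\label{app:hard}

The priors $\delta_0$ and $\delta_a$ with $a^2=1/(10\nu)$ form a $(\nu,\frac1{10})$-hard pair, with $g=a^2$. We may therefore assume that $\nu$ exceeds any given absolute constant. Put
\[
N=\Big\lfloor\sqrt{(\log\nu)/54}\Big\rfloor,\qquad \beta=4N,\qquad \eta^2=\frac{Ne^{\beta^2}}{18\nu}\le e^{-37N^2}.
\]
The construction uses the trigonometric polynomial
\[
F(x)=\prod_{j=1}^N\Big(1+\frac{iN\sin x}j\Big)=\sum_{|m|\le N}a_me^{imx}.
\]
Its coefficients are real, and $\sum_m|a_m|\le\prod_{j\le N}(1+N/j)\le4^N$. Euler's product for $\sinh$ gives
\begin{equation}\label{eq:F}
1\le|F(x)|^2\le\frac{\sinh(\pi Nx)}{\pi Nx}\le e^{\pi N|x|}.
\end{equation}
So $\log|F|$ grows at a rate of order at most $N$, while the phase of $F$ turns at a rate of order $N\log N$ near zero. This mismatch produces the iterated logarithm.

\medskip\noindent\textbf{The priors}: Let $G_0=\frac12\mathcal N(-2\beta,1)+\frac12\mathcal N(2\beta,1)$. Its density is at least $e^{-2\beta^2}\phi(t)$. To obtain the density of $G_1$, add
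\[
\eta e^{-\beta^2}\phi(t)\sum_{|m|\le N}a_me^{m^2}\sin(2mt).
\]
This function is odd. Its absolute value is at most $e^{-2\beta^2}\phi(t)$, because $\eta4^Ne^{N^2}\le e^{-16N^2}$. Hence $G_1$ is a probability measure with finite second moment.

Let $\phi_2$ be the $\mathcal N(0,2)$ density. Since $\int\phi(x-t)\phi(t)\sin(2mt)\,dt=\phi_2(x)e^{-m^2}\sin(mx)$, the marginals are
\[
p_0(x)=e^{-\beta^2}\phi_2(x)\cosh(\beta x),\qquad p_1=p_0(1+\eta q),\qquad q(x)=\frac{\operatorname{Im}F(x)}{\cosh(\beta x)}.
\]
By \eqref{eq:F}, $|q|\le2$, so $|\eta q|\le\frac12$. Also $q'$ is bounded. Therefore both posterior means have at most linear growth:
\[
f_{G_0}(x)=\frac x2+\beta\tanh(\beta x),\qquad f_{G_1}-f_{G_0}=\frac{\eta q'}{1+\eta q}.
\]

\medskip\noindent\textbf{The marginals are close}: By \eqref{eq:F} and $\phi_2\le(4\pi)^{-1/2}$,
\[
\chi^2(p_1\|p_0)=\eta^2\int q^2p_0\le\frac{\eta^2e^{-\beta^2}}{\sqrt\pi}\int e^{-(4-\pi)N|x|}\,dx\le\frac{2\eta^2e^{-\beta^2}}N=\frac1{9\nu}.
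\]

\medskip\noindent\textbf{The posterior means are far apart}: Write $q=A\sin\Theta$, where
\[
A(x)=\frac{|F(x)|}{\cosh(\beta x)},\qquad \Theta(x)=\sum_{j=1}^N\arctan\frac{N\sin x}j .
\]
Let $H_N=\sum_{j\le N}1/j$ and $I=[0,1/N]$. On $I$ we have $1/\cosh4\le A\le2$ and $|A'/A|\le N\sum_{j\ge1}j^{-2}+\beta\le6N$. Also on $I$,
\[
\Theta'(x)=N\cos x\sum_{j=1}^N\frac{j}{j^2+N^2\sin^2x}\in\Big[\frac{NH_N}4,\ NH_N\Big].
\]
Changing variables to $\Theta$,
\[
\int_I(\Theta'\cos\Theta)^2\ge\frac{NH_N}4\int_0^{H_N/4}\cos^2t\,dt\ge cNH_N^2 .
\]
Since $(q')^2\ge\frac12(A\Theta'\cos\Theta)^2-(A')^2$, it follows that $\int_I(q')^2\ge cNH_N^2$ for large $N$.

Take $g=\frac14\eta^2(q')^2\,\mathsf 1_I$, which is at most $(f_{G_1}-f_{G_0})^2$. As $p_0\ge ce^{-\beta^2}$ on $I$,
\[
\Delta=\nu\int gp_0\ge c\,\nu\eta^2e^{-\beta^2}NH_N^2\ge cN^2H_N^2\ge c\,\rho(\log(e\nu)).
\]
Finally, $\sup g\le C\eta^2N^2H_N^2\le\Delta$ for large $N$. \qed

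\end{document}
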